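\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem*{mainTheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rpost}{\mathcal{R}_n^{\mathrm{post}}}
\newcommand{\Rmean}{\mathcal{R}_n^{\mathrm{mean}}}

\numberwithin{equation}{section}

\title{The price of log-concavity: Bayesian recovery of functions of bounded variation in linear inverse problems}
\author{Claude}
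\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Much of Bayesian imaging rests on log-concave priors, among them the total variation, Besov and Gaussian priors. We determine the best rate that any log-concave prior can achieve for bounded functions of bounded variation ($BV$) in a linear inverse problem. Let $d$ be the dimension, $\beta$ the degree of ill-posedness and $D=d+2\beta$. In $L^q$, the minimax rate is known to be $n^{-1/\max\{D+2,\,qD\}}$ up to logarithms. We prove that the best rate for a log-concave posterior is $n^{-1/\max\{D+2,\,qD+1\}}$, and that the best rate for its mean is $n^{-1/\max\{D+2,\,qD+2/3\}}$. Thus in $L^2$ every log-concave prior is suboptimal by a power of $n$, unless $d=1$ and $\beta=0$. For planar tomography the three rates are $n^{-1/6}$, $n^{-1/7}$ and $n^{-3/20}$. The lower bounds need no independence or symmetry and hold for every discretization and tuning. For $d\geq2$ they persist under hierarchical priors with a polynomial number of hyperparameter bits. They are attained by Laplace priors, with a logarithmic loss at one value of $q$ each.
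\end{abstract}

\begin{center}
\textbf{Keywords } Inverse problems \ \ Minimax estimation \ \ Total variation \ \ Log-concave priors \ \ Posterior contraction
\end{center}

\tableofcontents

\section{Introduction}

Suppose that a function $f$ supported in the cube $Q=[0,1]^d$ is to be recovered from the indirect observations
\begin{equation}\label{model}
dY(x)=Tf(x)\,dx+\frac{\sigma}{\sqrt n}\,dW(x),\qquad x\in\M .
\end{equation}
The linear operator $T$ is known and takes values in $L^2(\M)$, the noise $dW$ is white and Gaussian, and $\sigma>0$ is fixed. Tomography and deblurring are the examples to keep in mind. Images have edges, so since \citet{ROF} it has been customary to ask for bounded variation in place of smoothness.

\begin{definition}[Bounded functions of bounded variation]
A function $g\in L^1(\R^d)$ belongs to $BV$ if its distributional gradient is a finite measure. The total mass of this measure is written $|g|_{BV}$. For $L>0$ let
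\[
BV_L:=\{g\in BV\,:\,|g|_{BV}\leq L,\ \|g\|_{L^\infty}\leq L,\ \operatorname{supp}g\subseteq Q\}.
\]
\end{definition}

\citet{AM} found how accurately such functions can be recovered. If $T$ has a wavelet-vaguelette decomposition with degree of ill-posedness $\beta\geq0$, then the minimax $L^q$-risk over $BV_L$ is, up to a power of $\log n$,
\begin{equation}\label{minimax}
n^{-1/\max\{D+2,\;qD\}},\qquad D:=d+2\beta,\quad 1\leq q<\infty .
\end{equation}
They attain this rate by minimizing the total variation under multiscale constraints. They also conjecture that some form of spatial adaptation is indispensable in the slow regime $q>1+2/D$.

Their estimator solves a convex program. In practice, convex penalties also serve to define priors, whose posteriors are then averaged to reconstruct the image and sampled to quantify its uncertainty. We ask whether any such posterior can be as accurate as the convex program. In the whole slow regime, and somewhat beyond it, the answer is no, and we compute the loss.

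\subsection{Log-concave priors}

\begin{definition}[Log-concave prior]
A Borel probability measure $\Pi$ on a separable Banach space is \emph{log-concave} if
\begin{equation}\label{logconcave}
\Pi(C)\geq\Pi(A)^{1-\lambda}\,\Pi(B)^{\lambda}
\end{equation}
for all $\lambda\in(0,1)$ and all Borel sets $A,B,C$ with $(1-\lambda)A+\lambda B\subseteq C$.
\end{definition}

Every probability density $e^{-V}$ with $V$ convex, on any finite-dimensional space of functions, defines such a prior \citep{Prekopa,Borell}. The main example is the total variation prior, with density proportional to $\exp(-\lambda|g|_{BV})$ on a space of pixel images \citep{LS}. Its anisotropic, smoothed and higher order variants are log-concave too. So are Gaussian priors, Besov priors \citep{LSS}, TV-Gaussian priors \citep{YHL}, and the restrictions of all these to convex sets such as the nonnegative functions. The class is popular because it leads to log-concave posteriors, for which efficient samplers with guarantees exist \citep{DMP}.

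We judge a prior by two risks. Writing $\Pi(\cdot\,|\,Y)$ for the posterior and $\bar g$ for its mean, these are
\begin{align*}
\Rpost(\Pi)&:=\sup_{f\in BV_L}\Big(\E_f\int\|g-f\|_{L^q(Q)}^q\,\Pi(dg\,|\,Y)\Big)^{1/q},\\
\Rmean(\Pi)&:=\sup_{f\in BV_L}\Big(\E_f\|\bar g-f\|_{L^q(Q)}^q\Big)^{1/q}.
\end{align*}
The prior may depend in any way on $n$, $\sigma$, $T$, $L$ and $q$. In particular, the mesh and the regularization parameter may be chosen optimally.

\subsection{Main result}

For $\alpha\geq0$ put
\begin{equation}\label{theta}
\vartheta(\alpha):=\frac{1}{\max\{D+2,\;qD+\alpha\}},
\end{equation}
so that~\eqref{minimax} is $n^{-\vartheta(0)}$. Theorems~\ref{thm:lower} and~\ref{thm:exact} below can be summarized as follows.

\begin{mainTheorem}[Informal]
Let $d\geq1$ and $1\leq q<\infty$. Let $T$ be the identity, the Radon transform or an elliptic convolution, with degree of ill-posedness $\beta$. Then
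\[
\inf_{\Pi\text{ log-concave}}\Rpost(\Pi)\asymp n^{-\vartheta(1)},
\qquad
\inf_{\Pi\text{ log-concave}}\Rmean(\Pi)\asymp n^{-\vartheta(2/3)} .
\]
At $q=1+1/D$ in the first case, and at $q=1+4/(3D)$ in the second, our upper bound has an extra factor $\log n$. The lower bounds hold for every operator with a wavelet-vaguelette decomposition. For $d\geq2$ they also hold for mixtures of up to $\exp(n^{(d-1)/(D+1/q)})$ log-concave priors.
\end{mainTheorem}

So log-concavity costs a power of $n$ exactly when $q>1+1/D$ for the posterior, and exactly when $q>1+4/(3D)$ for its mean. In $L^2$ the rates are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
 & minimax & best posterior mean & best posterior\\ \hline
denoising, $d=2$ & $n^{-1/4}$ & $n^{-3/14}$ & $n^{-1/5}$\\
Radon transform, $d=2$ & $n^{-1/6}$ & $n^{-3/20}$ & $n^{-1/7}$\\
Radon transform, $d=3$ & $n^{-1/10}$ & $n^{-3/32}$ & $n^{-1/11}$
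\end{tabular}
\end{center}

The \emph{mode} of a log-concave posterior can attain the minimax rate up to logarithms (Remark~\ref{rem:mode}). The mode, the mean and the full posterior therefore have three different optimal rates.

The failure of the posterior is not caused by rare events. For $d\geq2$ it puts exponentially small mass near the truth, with probability exponentially close to one. Up to a logarithmic factor, a single function $f$ shows the failure for all large $n$. Learning a few hyperparameters does not help either. To come within a factor $n^{o(1)}$ of the minimax rate in the slow regime, the hyperparameters must carry at least $n^{(d-1)/D-o(1)}$ bits. This is the number of resolution cells along an edge, so it gives a quantitative form, for Bayesian procedures, of the conjecture on spatial adaptation.

The idea of the lower bound is the following. Divide $Q$ into $N$ cells, in each of which the noise has size $\nu$. Place bumps of height $\pm h$ in $k$ of the cells, where $h\geq\nu$. Moving the bumps changes the posterior by a factor of at most about $\exp(Ckh^2/\nu^2)$. Suppose that the posterior finds the bumps wherever they are. Then a single posterior gives mass $\exp(-Ckh^2/\nu^2)$ to the neighbourhood of each configuration. Shrink these neighbourhoods towards the bulk of the posterior by a small multiple of $\nu^2/h^2$. By~\eqref{logconcave}, their masses rise to $e^{-\delta k}$ with $\delta$ small. There are $2^k$ sign patterns on each set of $k$ cells, so the shrunken sets must overlap. This forces a posterior spread of order $\nu^2/h$ in a fixed proportion of \emph{all} cells, including empty ones. The derivative of the posterior mean with respect to the data is a multiple of the posterior variance, so the mean in turn fluctuates by $\nu^3/h^2$. Balancing these errors against the loss from missing the bumps gives $\vartheta(1)$ and $\vartheta(2/3)$.

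\subsection{Related work}

\citet{LS} asked whether the total variation prior preserves edges. They showed in one dimension that it becomes Gaussian when it is scaled to converge under mesh refinement. This prompted the search for better convex priors, starting with \citet{LSS}, and a discussion of the merits of the posterior mode and mean \citep{LM,BL}. Our result answers the minimax version of their question for all log-concave priors at once.

The closest work is \citet{AW}. They prove that Gaussian priors are polynomially suboptimal over balls of $B^s_{1,1}$, and that Laplace priors attain the minimax rate there if $s$ is large enough. See also \citet{ADH} and \citet{AS}. The first of these findings rests on the linearity of Gaussian posterior means. We show that the remedy offered by the second is not available for $BV$ in dimension $d\geq2$, under any log-concave prior. Lower bounds are also known for specific shrinkage priors in sparse models. \citet{CSV} prove that the Bayesian lasso posterior contracts too slowly, and \citet{BDPP} treat several scale mixtures. These arguments use the explicit form of the prior. We are not aware of an earlier lower bound of this kind for general log-concave priors. Priors that do adapt to sparse wavelet expansions, such as those of \citet{JS}, are far from log-concave.

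Several ingredients are borrowed. Alternatives made of $2^{j(d-1)}$ wavelets at level $j$ appear in \citet{ALM} and \citet{AM}. Bounding a packing number by exhibiting disjoint sets of large measure is the classical route to the dual Sudakov inequality; see \citet{MMP} for log-concave measures. The passage from the posterior to its mean uses the identity of \citet{Stein}. Our optimal priors are built on the vaguelette-wavelet decomposition of \citet{AbS}, a variant of that of \citet{Donoho}.

\subsection*{\em Organization of the paper}

Section~\ref{sec:results} contains the assumptions, the theorems and their proofs, followed by examples and by consequences for sparse vectors and Besov balls. The analytical lemmas used along the way are proved in Section~\ref{sec:aux}.

\section{Results}\label{sec:results}

\subsection{Notation}

\textit{Basic notation.} We write $\eps=\sigma/\sqrt n$, and $\|\cdot\|$ for the norm of $L^2(\M)$. The Fourier transform of $g$ is $\hat g$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$, on $f\in BV_L$ or on the prior. For $a\in\R^N$ we use the normalized norm $|a|_q=(N^{-1}\sum_i|a_i|^q)^{1/q}$.

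\medskip
\textit{Priors and posteriors.} Priors live on a separable Banach space $\X$ with $L^1\cap L^2\subseteq\X\subseteq L^1_{\rm loc}(\R^d)$ and continuous inclusions. We assume that $T:\X\to L^2(\M)$ is bounded. Let $(v_l)$ be an orthonormal basis of $L^2(\M)$, let $\xi_l=\int v_l\,dW$, and put $W(g)=\sum_l\xi_l\langle v_l,Tg\rangle$. When the data come from $f$, the log-likelihood is
\[
\ell_f(g)=\eps^{-2}\langle Tf,Tg\rangle+\eps^{-1}W(g)-\tfrac12\eps^{-2}\|Tg\|^2 ,
\]
with $\ell_f(g)=-\infty$ if the series diverges. By Fubini's theorem, for almost every $\xi$ the series converges on a Borel linear subspace of full prior measure. The integral $Z_f=\int e^{\ell_f}d\Pi$ is almost surely positive and finite, because $\E Z_0=1$ and the laws of the data under $f$ and $0$ are equivalent. The posterior is
\[
\mu_f:=\Pi(\cdot\,|\,Y)=Z_f^{-1}e^{\ell_f}\,\Pi .
\]
Up to null sets it does not depend on the basis. The notation $\mu_f$ will let us vary $f$ while the noise $\xi$ is held fixed.

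\medskip
\textit{Hyperparameters.} Let $\HH$ be a finite family of log-concave priors. A \emph{hierarchical prior} over $\HH$ is a mixture of its members. Its posterior is a mixture of their posteriors, with data-dependent weights. Its posterior mean exists, since log-concave measures have moments of all orders \citep{Borell}. An \emph{empirical Bayes} procedure selects one member of $\HH$ by an arbitrary data-dependent rule.

\subsection{Main results}

The lower bounds use the following hypothesis on $T$.

\begin{assumption}\label{ass:lower}
There are $\beta\geq0$, $c_1>0$ and a function $\psi\in C^1_c((0,1)^d)$ with $\int\psi^2=1$ such that the following holds for all $j\geq0$. For $i\in\{0,\dots,2^j-1\}^d$ put
\[
\psi_{j,i}=\psi(2^j\cdot-i),\qquad x_{j,i}(g)=2^{jd}\int\psi_{j,i}\,g .
\]
\begin{itemize}
\item[a)] $\|T\sum_ia_i\psi_{j,i}\|^2\leq c_1^2\,2^{-jD}\sum_ia_i^2$ for all coefficients $a_i$.
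\item[b)] There are $u_{j,i}\in L^2(\M)$ with $x_{j,i}=\langle u_{j,i},T\,\cdot\,\rangle$ on $\X$ and $\|u_{j,i}\|\leq c_1 2^{jD/2}$.
\end{itemize}
\end{assumption}

A wavelet-vaguelette decomposition with compactly supported $C^1$ wavelets and singular values $2^{-j\beta}$ gives both properties. One takes for $\psi$ a wavelet of the system that is supported in $(0,1)^d$. Part b) is needed only for the posterior mean. For the upper bounds we assume translation invariance.

\begin{assumption}\label{ass:upper}
We have $\X=L^1\cap L^2$ and $\|Tg\|^2=(2\pi)^{-d}\int\omega^2|\hat g|^2$ for all $g\in\X$, with an even, positive function $\omega$ such that
\begin{itemize}
\item[a)] either $\omega(\zeta)\asymp(1+|\zeta|)^{-\beta}$, or $\omega(\zeta)\asymp|\zeta|^{-\beta}$ and $\beta<d/2$;
\item[b)] $\omega$ is smooth on $\R^d\setminus\{0\}$, and $|\partial^\gamma\omega(\zeta)|\leq C_\gamma|\zeta|^{-|\gamma|}\omega(\zeta)$ for all multi-indices $\gamma$.
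\end{itemize}
\end{assumption}

Assumption~\ref{ass:upper} implies Assumption~\ref{ass:lower}, even without part b); see Lemma~\ref{lem:assumptions}. To state the lower bounds, let
\[
m_\alpha:=n^{1/(D+\alpha/q)},\qquad\text{so that}\qquad m_\alpha^{-1/q}=n^{-1/(qD+\alpha)} .
\]
One should think of $1/m_\alpha$ as a resolution. Note that $m_1\leq m_{2/3}\leq m_0=n^{1/D}$.

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{ass:lower} hold, and let $1\leq q<\infty$ and $b\geq1$. There are $c>0$ and $n_0$, independent of the priors, such that the following statements hold.
\begin{itemize}
\item[a)] Let $n\geq n_0$ and $m_1\leq m\leq m_0$. Let $\HH$ be a family of at most $\exp(bm^{d-1})$ log-concave priors. Then there is $f\in BV_L$ such that, with probability at least $1-\exp(-bm^{d-1})$ under $f$,
\[
\max_{\Pi\in\HH}\ \Pi\big(\|g-f\|_{L^q(Q)}\leq c\,m^{-1/q}\ \big|\ Y\big)\leq\exp(-bm^{d-1}).
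\]
\item[b)] Let $q>1$, $n\geq n_0$ and $m_{2/3}\leq m\leq m_0$. Every hierarchical prior $\Pi$ over at most $\exp(bm^{d-1})$ log-concave priors satisfies $\Rmean(\Pi)\geq c\,m^{-1/q}$.
\item[c)] Let $d\geq2$. There is a probability distribution on $BV_L$ with the following property. For any sequence of families $\HH_n$ of at most $\exp(m_1^{d-1})$ log-concave priors, almost every $f$ satisfies, for all large $n$ and with probability at least $1-1/n$ under $f$,
\[
\max_{\Pi\in\HH_n}\ \Pi\big(\|g-f\|_{L^q(Q)}\leq c\,n^{-1/(qD+1)}(\log n)^{-2}\ \big|\ Y\big)\leq 1/n .
\]
\end{itemize}
\end{theorem}

\begin{remark}\quad
\begin{itemize}
\item[a)] Parts a) and c) control all members of the family simultaneously. They therefore apply to all hierarchical and empirical Bayes procedures over it.
\item[b)] On the event in part a), a credible set of level at least $1/2$ either misses $f$ or has $L^q$-diameter at least $c\,m^{-1/q}$.
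\item[c)] Hyperparameters described by $K$ bits give a family of size $2^K$. Taking $m=n^{1/D-\eta}$ with small $\eta>0$ yields the bound on the number of bits stated in the introduction.
\item[d)] If $C^{-1}\Pi\leq\Pi'\leq C\Pi$, the two posteriors differ by a factor of at most $C^2$. Up to this factor, parts a) and c) extend to infinite families that have a small enough net in this sense. For $d\geq2$, an example is the total variation prior on images with polynomially many pixels and values in $[-L,L]$, with $\lambda$ ranging over an interval $[0,n^A]$.
\end{itemize}
\end{remark}

The second theorem shows that the exponents cannot be improved.

\begin{theorem}\label{thm:exact}
Let Assumption~\ref{ass:upper} hold and let $1\leq q<\infty$. Let $(\mathcal R_n,\alpha)$ be either $(\Rpost,1)$ or $(\Rmean,2/3)$. Then for large $n$,
\[
n^{-\vartheta(\alpha)}\ \lesssim\ \inf_{\Pi\text{ log-concave}}\mathcal R_n(\Pi)\ \lesssim\ n^{-\vartheta(\alpha)}\times
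\begin{cases}1&\text{if }qD+\alpha\neq D+2,\\ \log n&\text{if }qD+\alpha=D+2.\end{cases}
\]
The upper bound is attained by a finite series with independent Laplace coefficients. The lower bound needs only Assumption~\ref{ass:lower}, and it holds for hierarchical priors over at most $\exp(m_\alpha^{d-1})$ log-concave priors.
\end{theorem}

The optimal priors are different for the two risks. We do not claim that the total variation prior itself attains either rate.

\subsection{Proofs of the main theorems}

\subsubsection{Proof of Theorem~\ref{thm:lower}}

We need two facts about posteriors, both proved in Section~\ref{sec:aux}. In these lemmas and in Propositions~\ref{prop:key} and~\ref{prop:risks}, $\X$ may be any separable Banach space and $L^2(\M)$ any separable Hilbert space.

\begin{lemma}\label{lem:posterior}
Let $\Pi$ be log-concave and $f,f'\in\X$. For almost every $\xi$, the measure $\mu_f$ is log-concave, and every Borel set $B$ satisfies
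\[
\mu_f(B)\geq\mu_{f'}(B)^2\exp\big(-\eps^{-2}\|T(f-f')\|^2\big).
\]
\end{lemma}

\begin{lemma}\label{lem:stein}
Let $\Pi$ be any prior, let $u\in L^2(\M)$, and put $x=\langle u,T\,\cdot\,\rangle$. Let $\bar x$ and $V$ be the posterior mean and variance of $x(g)$. For $q>1$,
\[
\E_fV\leq C_q\,\eps\|u\|\,\big(\E_f|\bar x-x(f)|^q\big)^{1/q}.
\]
\end{lemma}

\medskip
\noindent\textbf{The alternatives.} Let $\psi_1,\dots,\psi_N\in\X$, and let $x=(x_1,\dots,x_N)$ be continuous linear functionals with $x_i(\psi_l)=\mathbf 1\{i=l\}$. Suppose that $\nu>0$ satisfies
\begin{equation}\label{bessel}
\eps^{-2}\Big\|T\sum_ia_i\psi_i\Big\|^2\leq\nu^{-2}\sum_ia_i^2\qquad\text{for all }a\in\R^N .
\end{equation}
Fix an integer $1\leq k\leq N$, a height $h\geq\nu$ and a background $f_*\in\X$. Let $\Theta$ be the set of $\theta\in\{0,h,-h\}^N$ whose support $S_\theta$ has exactly $k$ elements. Put $f_\theta=f_*+\sum_i\theta_i\psi_i$ and $\mu_\theta=\mu_{f_\theta}$. With $\delta=1/40$, define
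\[
E_\theta:=\bigg\{g\in\X\ :\ \frac1k\sum_{i\in S_\theta}|x_i(g-f_\theta)|\leq\delta h,\quad
\frac1N\sum_{i=1}^N|x_i(g-f_\theta)|\leq\frac{\delta^2\nu^2}{80\,h}\bigg\}.
\]
The first inequality says that $g$ reproduces the bumps. The second says that its average error over all coordinates is small. The core of the paper is that a log-concave posterior almost never achieves both.

\begin{proposition}\label{prop:key}
Let $\Pi$ be log-concave. For almost every $\xi$, the set $\mathcal G=\{\theta\in\Theta:\mu_\theta(E_\theta)\geq e^{-\delta k}\}$ satisfies $\#\mathcal G\leq3e^{-k/10}\,\#\Theta$.
\end{proposition}

\begin{proof}
Fix $\xi$ such that Lemma~\ref{lem:posterior} holds for all pairs of alternatives. Put
\[
\lambda=\frac{\delta\nu^2}{5h^2}\in(0,1),
\]
so that the second bound in the definition of $E_\theta$ equals $\lambda\delta h/16$. We may assume that $\mathcal G$ contains an element $\theta^0$. Write $f^0=f_{\theta^0}$ and $\mu=\mu_{\theta^0}$, and let $\bar\mu$ be $\mu$ conditioned on $E_{\theta^0}$.

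\emph{Step 1: most coordinates have small spread.} The numbers $s_i=\int|x_i(g-f^0)|\,d\bar\mu(g)$ have average at most $\lambda\delta h/16$. Hence the set $I=\{i:s_i\leq\lambda\delta h/2\}$ has at least $7N/8$ elements. By the inequality of \citet{Hoeffding} for sampling without replacement, the proportion of $k$-element sets $S$ with $\#(S\cap I)<k/2$ is at most
\[
\exp\big(-2k(3/8)^2\big)\leq e^{-k/10}.
\]
Fix now $S$ with $k':=\#(S\cap I)\geq k/2$. Let $\mathcal G_S$ consist of the elements of $\mathcal G$ with support $S$. It suffices to show that $\#\mathcal G_S\leq2e^{-k/10}\,2^k$.

\emph{Step 2: two sets and their masses under $\mu$.} Consider the seminorm $p(g)=\sum_{i\in S\cap I}|x_i(g)|$ and the balls
\[
A=\{g:p(g-f^0)\leq\lambda\delta hk\},\qquad B_\theta=\{g:p(g-f_\theta)\leq\delta hk\},\quad\theta\in\mathcal G_S .
\]
Markov's inequality gives $\bar\mu(A)\geq1/2$, so $\mu(A)\geq\frac12e^{-\delta k}$. Since $B_\theta\supseteq E_\theta$, we have $\mu_\theta(B_\theta)\geq e^{-\delta k}$. Moreover, $\sum_i(\theta_i-\theta_i^0)^2\leq4kh^2$. Lemma~\ref{lem:posterior}, \eqref{bessel} and $h\geq\nu$ now give
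\[
\mu(B_\theta)\geq e^{-2\delta k}\,e^{-4kh^2/\nu^2}\geq e^{-5kh^2/\nu^2}=e^{-\delta k/\lambda}.
\]

\emph{Step 3: shrinking.} The set $(1-\lambda)A+\lambda B_\theta$ is contained in
\[
C_\theta=\big\{g:p\big(g-(1-\lambda)f^0-\lambda f_\theta\big)\leq2\lambda\delta hk\big\}.
\]
As $\mu$ is log-concave,
\begin{equation}\label{massC}
\mu(C_\theta)\geq\mu(A)^{1-\lambda}\mu(B_\theta)^\lambda\geq\tfrac12e^{-2\delta k}\qquad\text{for all }\theta\in\mathcal G_S .
\end{equation}

\emph{Step 4: counting.} If $C_\theta$ and $C_{\theta'}$ intersect, then $p(f_\theta-f_{\theta'})\leq4\delta hk$. In that case $\theta$ and $\theta'$ differ in at most $2\delta k\leq k'/10$ coordinates of $S\cap I$. By Hoeffding's inequality, a given $g$ therefore lies in at most
\[
2^k\,\mathbb P\big(\mathrm{Bin}(k',\tfrac12)\leq k'/10\big)\leq2^ke^{-0.32k'}\leq2^ke^{-0.16k}
\]
of the sets $C_\theta$. Summing~\eqref{massC} over $\mathcal G_S$ yields $\#\mathcal G_S\leq2\cdot2^ke^{0.05k-0.16k}\leq2e^{-k/10}\,2^k$.
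\end{proof}

\begin{proposition}\label{prop:risks}
In the setting above, let $k\geq40$, and let $\HH$ be a family of at most $e^{k/40}$ log-concave priors.
\begin{itemize}
\item[a)] Let $\theta$ be uniform on $\Theta$, and let the data come from $f_\theta$. With probability at least $1-e^{-k/40}$, every $\Pi\in\HH$ satisfies
\[
\Pi\Big(|x(g-f_\theta)|_q\leq\frac{\delta^2}{80}\min\big\{h(k/N)^{1/q},\ \nu^2/h\big\}\ \Big|\ Y\Big)\leq e^{-k/40}.
\]
\item[b)] Let $q>1$, and suppose that $x_i=\langle u_i,T\,\cdot\,\rangle$ with $\eps\|u_i\|\leq c_2\nu$. There is $c=c(q,c_2)>0$ such that the posterior mean of every hierarchical prior over $\HH$ satisfies
\[
\max_{\theta\in\Theta}\big(\E_{f_\theta}|x(\bar g-f_\theta)|_q^q\big)^{1/q}\geq c\min\big\{h(k/N)^{1/q},\ \nu^3/h^2\big\}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:key} to each member of $\HH$ and take a union bound. Outside an event of probability at most $3e^{k/40-k/10}\leq e^{-k/40}$, we get
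\begin{equation}\label{allpriors}
\max_{\Pi\in\HH}\Pi(E_\theta\,|\,Y)\leq e^{-k/40}.
\end{equation}
By H\"older's inequality, every $a\in\R^N$ satisfies
\begin{equation}\label{holder}
\frac1N\sum_i|a_i|\leq|a|_q,\qquad\frac1k\sum_{i\in S_\theta}|a_i|\leq(N/k)^{1/q}|a|_q .
\end{equation}
Hence the ball in part a) is contained in $E_\theta$, which proves a).

For b), let $\Pi$ be a hierarchical prior over $\HH$. By~\eqref{allpriors}, there is $\theta\in\Theta$ with
\begin{equation}\label{contra}
\E_{f_\theta}\Pi(E_\theta\,|\,Y)\leq2e^{-k/40}\leq2/e<3/4 .
\end{equation}
For this $\theta$, put $R_i=(\E_{f_\theta}|x_i(\bar g-f_\theta)|^q)^{1/q}$. The risk to be bounded is $R:=|(R_i)_i|_q$. Put also $R'=(N/k)^{1/q}R$. By Lemma~\ref{lem:stein},
\[
\E_{f_\theta}\int|x_i(g-f_\theta)|\,\Pi(dg\,|\,Y)\leq R_i+(C_qc_2\,\nu R_i)^{1/2}.
\]
Average this inequality over $S_\theta$ and over all $i$, using~\eqref{holder} and the concavity of the square root. The two averages in the definition of $E_\theta$ then have expectations at most
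\[
R'+(C_qc_2\,\nu R')^{1/2}\qquad\text{and}\qquad R+(C_qc_2\,\nu R)^{1/2}.
\]
Suppose that $R'\leq ch$ and $R\leq c\nu^3/h^2$. Since $\nu\leq h$, these expectations are at most $\eta h$ and $\eta\nu^2/h$, where $\eta=c+(C_qc_2c)^{1/2}$. If $c$ is small, Markov's inequality gives $\E_{f_\theta}\Pi(E_\theta\,|\,Y)\geq3/4$, contradicting~\eqref{contra}.
\end{proof}

\begin{proof}[Proof of parts a) and b) of Theorem~\ref{thm:lower}]
Choose $j$ with $m\leq2^j<2m$. We apply Proposition~\ref{prop:risks} to the $N=2^{jd}$ functions $\psi_{j,i}$ and the functionals $x_{j,i}$. The $\psi_{j,i}$ are supported in disjoint cells, so they are biorthogonal to the $x_{j,i}$, and
\begin{equation}\label{loss}
|x(g)|_q\leq\|\psi\|_{L^\infty}\|g\|_{L^q(Q)} .
\end{equation}
Take $f_*=0$ and $k=\lceil40b\,2^{j(d-1)}\rceil$. Then $40\leq k\leq N$ for large $n$, and $k/40\geq bm^{d-1}$. The alternatives satisfy
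\[
\|f_\theta\|_{L^\infty}=h\|\psi\|_{L^\infty},\qquad|f_\theta|_{BV}=kh\,2^{-j(d-1)}\|\nabla\psi\|_{L^1}\leq41bh\|\nabla\psi\|_{L^1}.
\]
They therefore lie in $BV_L$ if $h$ is a small constant depending on $b$, $L$ and $\psi$.

Put $\nu=c_3\,\eps\,2^{jD/2}$ with $c_3\leq1/c_1$, so that~\eqref{bessel} holds. Since $m\leq m_0$, we have $\eps2^{jD/2}\leq\sigma2^{D/2}$. Thus $\nu\leq h$ if the constant $c_3$ is small enough. Assumption~\ref{ass:lower}\,b) gives $\eps\|u_{j,i}\|\leq c_2\nu$ with $c_2=c_1/c_3$.

Now $h(k/N)^{1/q}\gtrsim m^{-1/q}$ and $\nu^2\asymp m^D/n$. The inequality $m\geq m_\alpha$ is equivalent to $m^D/n\geq m^{-\alpha/q}$, so it implies $\nu^{2/\alpha}\gtrsim m^{-1/q}$. For $\alpha=1$ this reads $\nu^2\gtrsim m^{-1/q}$, and for $\alpha=2/3$ it reads $\nu^3\gtrsim m^{-1/q}$. Both claims follow from Proposition~\ref{prop:risks} and~\eqref{loss}. In part a) we choose a $\theta$ whose conditional probability of failure is at most the average one.
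\end{proof}

\begin{proof}[Proof of part c) of Theorem~\ref{thm:lower}]
For $j\geq6$ let $k_j=40\cdot2^{j(d-1)}$ and $h_j=c_4j^{-2}$. Let the vectors $\theta^{(j)}$ be independent, with $\theta^{(j)}$ uniform on the set $\Theta$ with parameters $(2^{jd},k_j,h_j)$. Put
\[
f=\sum_{j\geq6}\sum_i\theta_i^{(j)}\psi_{j,i}.
\]
The bounds in the preceding proof show that $f\in BV_L$ if $c_4$ is small.

Given $n$, choose $j$ with $m_1\leq2^j<2m_1$. Put $\nu=\eps2^{jD/2}/c_1\asymp m_1^{-1/(2q)}$, which is at most $h_j$ for large $n$. Condition on all other levels and regard their sum as the background $f_*$. We have
\[
\min\big\{h_j(k_j/2^{jd})^{1/q},\ \nu^2/h_j\big\}\gtrsim m_1^{-1/q}(\log n)^{-2},
\qquad e^{-k_j/40}\leq\exp(-m_1^{d-1})\leq1/n .
\]
By Proposition~\ref{prop:risks}\,a) and~\eqref{loss}, the asserted inequality fails with probability at most $\exp(-m_1^{d-1})$ under the joint law of $f$ and the noise. By Markov's inequality, the set of $f$ for which it fails with conditional probability above $1/n$ has measure at most $n\exp(-m_1^{d-1})$. This is summable in $n$, and the Borel--Cantelli lemma completes the proof.
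\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:exact}}

The upper bound uses a wavelet-like system in which the likelihood factorizes, together with a calculation in one dimension. Both lemmas are proved in Section~\ref{sec:aux}. For $j\in\Z$, let $\Lambda_j$ be the set of indices $\lambda=(j,l,e)$ with $l\in\Z^d$ and $e\in\{0,1\}^d\setminus\{0\}$.

\begin{lemma}\label{lem:basis}
Under Assumption~\ref{ass:upper} there are Schwartz functions $a_\lambda$, linear functionals $c_\lambda$ and weights $w_\lambda\geq0$ with the following properties.
\begin{itemize}
\item[a)] The $Ta_\lambda$ are orthogonal, and $\langle Ta_\lambda,Tf\rangle=c_\lambda(f)\|Ta_\lambda\|^2$. The number $\nu_j=\eps/\|Ta_\lambda\|$ depends only on the level $j$ of $\lambda$. It satisfies $\nu_j\asymp\eps2^{jD/2}$ for $j\geq0$, and $\nu_j\lesssim\eps2^{jd/2}$ for $j<0$.
\item[b)] For all bounded sequences $(t_\lambda)$,
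\[
\Big\|\sum_{\lambda\in\Lambda_j}t_\lambda a_\lambda\Big\|_{L^q(Q)}^q\lesssim\sum_{\lambda\in\Lambda_j}w_\lambda|t_\lambda|^q .
\]
Moreover, $\sum_{\Lambda_j}w_\lambda\lesssim1$. If $K\geq\max\{1,2^{j+1}\sqrt d\}$, the terms with $|l|>K$ contribute $O(1/K)$ to this last sum.
\item[c)] Every $f\in BV_L$ equals $\sum_\lambda c_\lambda(f)a_\lambda$ in the sense of distributions, and
\[
\sup_{\lambda\in\Lambda_j}|c_\lambda(f)|\lesssim\min\{1,2^{jd}\},\qquad\sum_{\lambda\in\Lambda_j}w_\lambda|c_\lambda(f)|\lesssim2^{-j}.
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:laplace}
Let $\tau\geq1$ and $\theta\in\R$, and let $y\sim N(\theta,1)$. Let $\pi_y$ be the probability measure with density proportional to $\exp(-(x-y)^2/2-\tau|x|)$, and let $\bar x(y)$ be its mean. With constants depending only on $q$,
\[
\E\int|x-\theta|^q\,\pi_y(dx)\lesssim\tau^{-q}+\min\{|\theta|,\tau\}^q,\qquad
\E|\bar x(y)-\theta|^q\lesssim\tau^{-2q}+\min\{|\theta|,\tau\}^q .
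\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\textbf{Lower bound.} Suppose first that $qD+\alpha>D+2$. Then $q>1$, and the claim follows from Theorem~\ref{thm:lower}\,a) or b) with $b=1$ and $m=m_\alpha$.

Otherwise the claim is the usual minimax bound, which we recall. Take $2^j\asymp n^{1/(D+2)}$ and let $h$ be a small multiple of $2^{-j}$. The functions $\sum_i\pm h\psi_{j,i}$ then lie in $BV_L$. Changing one sign moves $Tf/\eps$ by $O(1)$ in norm. By Assouad's two-point argument, any estimator of $x_{j,i}(f)$ has expected error $\gtrsim h$ on average over the signs. Averaging over $i$ and using~\eqref{loss} gives $\Rmean\gtrsim n^{-1/(D+2)}$ for every prior. Finally, $\Rpost\geq\Rmean$ by Jensen's inequality.

\medskip
\textbf{Construction of the prior.} Put $r=1$ for $\Rpost$ and $r=2$ for $\Rmean$, so that $r+1=2/\alpha$. Let $J$ be the least integer with $2^J\geq m_\alpha$. Let $\Lambda^n$ consist of the indices with $|j|\leq J$ and $|l|\leq2\sqrt d\,4^J$. Put $\tilde\nu_j=n^{-1/2}2^{jD/2}$, and define
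\[
\tau_j=\max\{1,\,2^j\tilde\nu_j\}^{1/(rq+q-1)} .
\]
Our prior is the law of $\sum_{\lambda\in\Lambda^n}X_\lambda a_\lambda$, where the $X_\lambda$ are independent with densities proportional to $\exp(-\tau_j|x|/\nu_j)$. It is log-concave.

By Lemma~\ref{lem:basis}\,a), the log-likelihood is
\[
\sum_{\lambda\in\Lambda^n}\nu_j^{-2}\big(X_\lambda Y_\lambda-X_\lambda^2/2\big),\qquad Y_\lambda=c_\lambda(f)+\nu_jZ_\lambda,
\]
with independent standard normal $Z_\lambda$. So the posterior is a product measure. After division by $\nu_j$, each factor has the form considered in Lemma~\ref{lem:laplace}.

\medskip
\textbf{Omitted coefficients.} We use Lemma~\ref{lem:basis}\,b) and c). A level $j>J$ contributes $O(2^{-j/q})$ to the $L^q(Q)$-error, and a level $j<-J$ contributes $O(2^{jd})$. The omitted part of a level with $|j|\leq J$ contributes $O(4^{-J/q})$. The total is $O(2^{-J/q})=O(n^{-1/(qD+\alpha)})$.

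\medskip
\textbf{Retained coefficients.} By Minkowski's inequality, the remaining risk is at most $\sum_{|j|\leq J}e_j$, where $e_j$ is the risk of the retained part of level $j$. Lemmas~\ref{lem:basis}\,b) and~\ref{lem:laplace} give
\begin{equation}\label{level}
e_j^q\lesssim(\nu_j\tau_j^{-r})^q+\sum_{\lambda\in\Lambda_j}w_\lambda\min\{|c_\lambda(f)|,\nu_j\tau_j\}^q .
\end{equation}
We have $\tau_j=1$ exactly when $2^j\leq n^{1/(D+2)}$. On these levels $e_j\lesssim\nu_j$, and they contribute $O(n^{-1/(D+2)})$ in total.

On the other levels, Lemma~\ref{lem:basis}\,c) bounds the sum in~\eqref{level} by a constant times
\[
2^{-j}(\tilde\nu_j\tau_j)^{q-1}=(\tilde\nu_j\tau_j^{-r})^q .
\]
Hence $e_j\lesssim\tilde\nu_j\tau_j^{-r}$. These bounds form a geometric progression in $j$, whose ratio does not depend on $n$. The first term is of order $n^{-1/(D+2)}$. At $j=J$ we have $\tilde\nu_J^{\,r+1}\asymp2^{-J/q}$, and so $\tau_J\asymp1/\tilde\nu_J$. The last term is therefore of order $2^{-J/q}\asymp n^{-1/(qD+\alpha)}$. If $qD+\alpha\neq D+2$, the ratio differs from one, and the sum has the order of its largest term. Otherwise there are $O(\log n)$ terms of the same order.
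\end{proof}

\begin{remark}\label{rem:mode}
Take instead $2^J\asymp n^{1/D}$ and $\tau_j=\tau=C\sqrt{\log n}$. The posterior mode is soft thresholding of $Y_\lambda$ at $\nu_j\tau$. If $C$ is large, then with probability at least $1-1/n$ we have $|Z_\lambda|\leq\tau$ for all $\lambda\in\Lambda^n$. On this event each retained coefficient has error at most $\min\{|c_\lambda(f)|,2\nu_j\tau\}$. The retained part of level $j$ then contributes at most a constant times
\[
\tau\min\big\{\nu_j,\ (2^{-j}\nu_j^{q-1})^{1/q}\big\}\lesssim\tau\,n^{-\vartheta(0)} .
\]
So the mode has error $O(n^{-\vartheta(0)}(\log n)^{3/2})$, which is the rate~\eqref{minimax} up to logarithms.
\end{remark}

\subsection{Examples}

\subsubsection{Radon transform}

Let $d\geq2$ and $\M=\R\times S^{d-1}$, and let $Tg(s,v)$ be the integral of $g$ over the hyperplane $\{x\cdot v=s\}$. The Fourier slice theorem \citep[Chapter II]{Natterer} and Plancherel's identity give
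\[
\|Tg\|^2=c_d\int|\zeta|^{1-d}|\hat g(\zeta)|^2\,d\zeta .
\]
So Assumption~\ref{ass:upper} holds with $\beta=(d-1)/2$ and $D=2d-1$. In the plane, no log-concave posterior contracts in $L^2$ faster than $n^{-1/7}$ over $BV_L$. This remains true if up to $n^{2/7}$ bits of hyperparameters are learned from the data. The minimax rate is $n^{-1/6}$ up to logarithms.

\subsubsection{Convolution}

Let $Tg=K*g$ with $K\in L^1(\R^d)$ and $|\hat K(\zeta)|\asymp(1+|\zeta|)^{-\beta}$. By Lemma~\ref{lem:assumptions} with $\omega=|\hat K|$, all the lower bounds apply. They are sharp if $|\hat K|$ also satisfies Assumption~\ref{ass:upper}\,b), as it does for $\hat K(\zeta)=(1+|\zeta|^2)^{-\beta/2}$. The identity operator corresponds to $\omega=1$. In $L^2$, log-concave posteriors lose a power of $n$ whenever $D>1$. The only exception is therefore $d=1$, $\beta=0$.

\subsection{Sparse vectors and Besov balls}

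Proposition~\ref{prop:risks} is not tied to $BV$, and we record two other consequences.

Let $Y\sim N(\theta,I_N)$, where $\theta\in\R^N$ has at most $k$ nonzero entries and $40\leq k\leq N$. Under squared Euclidean loss, the minimax risk is of order $k\log(eN/k)$. Apply Proposition~\ref{prop:risks} with $\eps=\nu=1$ and $q=2$, taking $h=(N/k)^{1/4}$ in part a) and $h=(N/k)^{1/6}$ in part b). This gives the lower bounds in
\[
\inf_\Pi\sup_\theta\E_\theta\int|t-\theta|^2\,\Pi(dt\,|\,Y)\asymp N^{1/2}k^{1/2},\qquad
\inf_\Pi\sup_\theta\E_\theta|\bar\theta-\theta|^2\asymp N^{1/3}k^{2/3}.
\]
Here the infima are over all log-concave priors on $\R^N$, $|\cdot|$ is the Euclidean norm and $\bar\theta$ is the posterior mean. The upper bounds follow from Lemma~\ref{lem:laplace} with $\tau=h$. Thus a suitably tuned Bayesian lasso is, up to constants, the best log-concave prior for this problem.

Next, let $T$ be the identity, and consider a ball of $B^s_{1,1}$ with $d/2<s<d$. The minimax $L^2$-rate is $n^{-s/(2s+d)}$. Take the $\psi_{j,i}$ to be sufficiently regular wavelets, with $2^j\asymp n^{2/(2d+s)}$, $k\asymp2^{j(d-s)}$ and $h$ a small constant. The alternatives then lie in the ball, and $\nu^2\asymp(k/N)^{1/2}\asymp n^{-s/(2d+s)}$. By Proposition~\ref{prop:risks}\,a), no log-concave posterior contracts faster than $n^{-s/(2d+s)}$, which is slower than the minimax rate. A smoothness restriction such as the one in \citet{AW} is therefore unavoidable.

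\section{Auxiliary analytical results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:posterior}]
We first recall the functional form of~\eqref{logconcave}. Let $F,G,H\geq0$ be Borel functions with $H((1-\lambda)g+\lambda g')\geq F(g)^{1-\lambda}G(g')^\lambda$ for all $g,g'$. Then
\begin{equation}\label{PL}
\int H\,d\Pi\geq\Big(\int F\,d\Pi\Big)^{1-\lambda}\Big(\int G\,d\Pi\Big)^\lambda .
\end{equation}
Indeed, \eqref{logconcave} gives
\[
\Pi\big(H>e^{(1-\lambda)s+\lambda t}\big)\geq\Pi(F>e^s)^{1-\lambda}\,\Pi(G>e^t)^\lambda .
\]
Since $\int F\,d\Pi=\int_\R e^s\,\Pi(F>e^s)\,ds$, inequality~\eqref{PL} follows from the Pr\'ekopa--Leindler inequality on the line.

The function $\ell_f:\X\to[-\infty,\infty)$ is concave. Applying~\eqref{PL} to $\mathbf 1_Ae^{\ell_f}$, $\mathbf 1_Be^{\ell_f}$ and $\mathbf 1_Ce^{\ell_f}$ shows that $\mu_f$ is log-concave.

For the second claim, put $\Delta=T(f'-f)/\eps$ and $f_t=f+t(f'-f)$, and write $Z(t)=Z_{f_t}$. The function
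\[
\ell_{f_t}(g)-\tfrac12t^2\|\Delta\|^2=\eps^{-2}\langle Tf,Tg\rangle+\eps^{-1}W(g)-\tfrac12\|\eps^{-1}Tg-t\Delta\|^2
\]
is jointly concave in $(g,t)$. Applying~\eqref{PL} with $\lambda=1/2$ to its exponentials at $t=0,2,1$ gives $Z(0)Z(2)\leq Z(1)^2e^{\|\Delta\|^2}$. Since $2\ell_{f_1}-\ell_{f_0}=\ell_{f_2}$ wherever these are finite,
\[
\int\Big(\frac{d\mu_{f'}}{d\mu_f}\Big)^2d\mu_f=\frac{Z(0)Z(2)}{Z(1)^2}\leq e^{\|\Delta\|^2}.
\]
The Cauchy--Schwarz inequality now yields $\mu_{f'}(B)^2\leq\mu_f(B)\,e^{\|\Delta\|^2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
We may assume that $u\neq0$ and that the right-hand side is finite. Choose the basis so that $v_1=u/\|u\|$, and condition on $(\xi_l)_{l\geq2}$. The likelihood depends on $z=\xi_1$ only through the factor $\exp\{z\,x(g)/(\eps\|u\|)\}$. The normalizing constant is finite for almost all $z$, and hence for all $z$ by convexity. So the posteriors form an exponential family in $z$, and
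\[
\bar x'(z)=\frac{V(z)}{\eps\|u\|}\geq0 .
\]
For a nondecreasing $C^1$ function, Stein's identity $\E\,\bar x'(\xi_1)=\E[\xi_1(\bar x(\xi_1)-\bar x(0))]$ holds by Tonelli's theorem. As $\E\xi_1=0$, we may replace $\bar x(0)$ by $x(f)$. Integrating over the remaining noise variables gives
\[
\E_fV=\eps\|u\|\,\E_f\big[\xi_1(\bar x-x(f))\big].
\]
The claim follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
Let $\phi^e$ be the tensor product Meyer wavelets \citep[Chapter 3]{Meyer}. Their Fourier transforms are smooth, with compact support away from the origin. The functions $2^{jd/2}\phi^e(2^j\cdot-l)$, with $j\in\Z$, form an orthonormal basis of $L^2(\R^d)$.

Put $\omega_j=\omega(2^j,0,\dots,0)$, and define real functions $A_j^e$ and $B_j^e$ by
\[
\hat A_j^e(\zeta)=\frac{\omega_j}{\omega(2^j\zeta)}\,\hat\phi^e(\zeta),\qquad
\hat B_j^e(\zeta)=\frac{\omega(2^j\zeta)}{\omega_j}\,\hat\phi^e(\zeta).
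\]
By Assumption~\ref{ass:upper}, these form bounded families in the Schwartz space. Set
\[
a_\lambda=A_j^e(2^j\cdot-l),\qquad c_\lambda(f)=2^{jd}\int B_j^e(2^jx-l)f(x)\,dx,\qquad
w_\lambda=\int_Q\frac{dx}{(1+|2^jx-l|)^{d+1}} .
\]

a) Let $\Omega$ be the Fourier multiplier with symbol $\omega$, so that $\langle Tg,Tg'\rangle=\langle\Omega g,\Omega g'\rangle$. We have $\Omega a_\lambda=\omega_j\phi^e(2^j\cdot-l)$. Hence the $Ta_\lambda$ are orthogonal, with $\|Ta_\lambda\|^2=\omega_j^22^{-jd}$, and $\langle Ta_\lambda,Tf\rangle=\omega_j^22^{-jd}c_\lambda(f)$. The bounds on $\nu_j$ hold because $\omega_j\asymp2^{-j\beta}$ for $j\geq0$ and $\omega_j\gtrsim1$ for $j<0$.

b) We have $|a_\lambda(x)|\lesssim(1+|2^jx-l|)^{-d-1}$, and the sum of the right-hand side over $l$ is bounded uniformly in $x$. Jensen's inequality gives the first claim, and integration over $Q$ gives the second. If $x\in Q$ and $|l|>K\geq2^{j+1}\sqrt d$, then $|2^jx-l|\geq|l|/2$, which gives the third.

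c) For a test function $\varphi$ we have $\langle f,\varphi\rangle=\langle\Omega f,\Omega^{-1}\varphi\rangle$, with both factors in $L^2$. Parseval's identity in the Meyer basis turns this into $\sum_\lambda c_\lambda(f)\langle a_\lambda,\varphi\rangle$. The bound on $|c_\lambda(f)|$ follows from $\|f\|_{L^\infty}\leq L$ and $\|f\|_{L^1}\leq L$.

Since $\hat B_j^e$ vanishes on a fixed neighbourhood of the origin, we can write $B_j^e=\operatorname{div}U_j^e$ with vector fields $U_j^e$ that are bounded in the Schwartz space. Integration by parts gives
\[
\sum_{\lambda\in\Lambda_j}|c_\lambda(f)|\leq2^{j(d-1)}\int\sum_{l,e}|U_j^e(2^jx-l)|\,d|\nabla f|(x)\lesssim2^{j(d-1)} .
\]
As $w_\lambda\lesssim2^{-jd}$, the last bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
We use an elementary fact. Suppose that the logarithmic derivative of a density is at most $-\gamma<0$ to the right of $x_0$. Then, conditionally on $x>x_0$, the excess $x-x_0$ is stochastically smaller than an exponential variable with rate $\gamma$. The same holds on the left, by symmetry.

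The logarithmic derivative of the density of $\pi_y$ is $y-x-\tau\operatorname{sign}x$. Taking $x_0=y\pm2\tau$ shows that $\int|x-y|^q\,\pi_y(dx)\lesssim\tau^q$ for every $y$. With $z=y-\theta$, we get
\begin{equation}\label{crude}
|\bar x(y)-\theta|^q\leq\int|x-\theta|^q\,\pi_y(dx)\lesssim\tau^q+|z|^q .
\end{equation}
This proves both claims when $|\theta|>\tau/4$.

Let now $|\theta|\leq\tau/4$. By~\eqref{crude} and the Gaussian tail bound, the event $|z|>\tau/4$ contributes $O(\tau^{-2q})$. On its complement we have $|y|\leq\tau/2$. Taking $x_0=0$, we see that under $\pi_y$ the variable $|x|$ is then stochastically smaller than an exponential variable with rate $\tau/2$. Hence $\int|x|^q\,\pi_y(dx)\lesssim\tau^{-q}$, which gives the first claim.

For the second, note that $\bar x(0)=0$ and that $\bar x'(y)$ is the variance of $\pi_y$. This variance is at most $8\tau^{-2}$ for $|y|\leq\tau/2$. Therefore $|\bar x(y)-\theta|\leq|\theta|+8\tau^{-2}(|\theta|+|z|)$ on the event $|z|\leq\tau/4$.
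\end{proof}

\begin{lemma}\label{lem:assumptions}
Suppose that $T$ satisfies Assumption~\ref{ass:upper}, except possibly for part b). Then it satisfies Assumption~\ref{ass:lower}.
\end{lemma}

\begin{proof}
In both cases of Assumption~\ref{ass:upper}\,a) we have $(1+|\zeta|)^{-\beta}\lesssim\omega(\zeta)\lesssim|\zeta|^{-\beta}$. Choose an integer $M\geq\beta/2$ and a function $\varphi\in C_c^\infty((0,1)^d)$ such that $\psi=(-\Delta)^M\varphi$ has unit $L^2$-norm.

Let $g=\sum_ia_i\psi_{j,i}$ and $G=\sum_ia_i\varphi(2^j\cdot-i)$, so that $\hat g=(2^{-j}|\zeta|)^{2M}\hat G$. Splitting the integral at $|\zeta|=2^j$ and using that the supports are disjoint, we obtain
\[
\|Tg\|^2\lesssim\int|\zeta|^{-2\beta}|\hat g|^2\lesssim2^{-2j\beta}\big(\|g\|_{L^2}^2+\|G\|_{L^2}^2\big)\lesssim2^{-jD}\sum_ia_i^2 .
\]
This is part a). For any $g\in\X$, Plancherel's identity and the Cauchy--Schwarz inequality give
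\[
|x_{j,i}(g)|\lesssim2^{jd}\,\|\hat\psi_{j,i}/\omega\|_{L^2}\,\|Tg\|\lesssim2^{jD/2}\|Tg\| .
\]
Part b) follows from the Riesz representation theorem on the closure of the range of $T$.
\end{proof}

\end{document}
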